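\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[titletoc,toc,title]{appendix}
\newcommand{\eq}[1]{\begin{equation}#1\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{center}
\textsc{\Large{Entanglers in $N$-strategies ELW games:\\ beyond the Cartan subalgebra}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the general gate operator for 2-players $N$-strategies ELW games without assuming that the classical strategies commute with each other. The known gates, built from the Cartan subalgebra of $SU(N)$, exhaust the list if and only if $N\leq 3$. In general, each decomposition of $N$ into a sum of squares yields a separate class of games. We prove that a game whose initial state has full Schmidt rank can represent all mixed classical strategies by pure quantum ones only for $N=2$ and $N=4$, the second case being realized by the new gates. We also study which degrees of entanglement and which stability subgroups occur, and answer this question completely for $N=3$.
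\end{abstract}

\section{Introduction}
Eisert, Wilkens and Lewenstein \cite{EWL} quantized a classical game by placing the moves of the players between an entangling gate and its inverse. Their gate commutes with the operators representing classical strategies, so the classical game survives inside the quantum (ELW) one. With two strategies per player this leaves a one-parameter family of gates.

The case of three strategies was treated by Bolonek-Laso\'n \cite{B1}. She obtained a three-parameter family of gates from the Cartan subalgebra of $SU(3)$ and related the entanglement of the initial state to its stability subgroup. The construction was extended to $N$ strategies in \cite{B2}, \cite{B3}, and the maximally entangling members of the family were studied by Bolonek-Laso\'n and Kosi\'nski \cite{BK}. These papers rest on an additional assumption: the classical strategies commute \emph{with each other}. It was adopted as the choice least restrictive for the gate, and it is suggested in \cite{BK} that the resulting family is exhaustive up to a choice of phases.

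In the present paper we drop this assumption. The suggestion turns out to be true for $N\leq3$ and false for every $N\geq4$. The new gates define games which no continuous relabelling of strategies turns into the known ones.

We then take up two questions which were answered only in part in \cite{B1}, \cite{B3}. The first is which reduced density matrices, and hence which stability subgroups, a gate can produce. For $N=3$ the doubly degenerate case was solved there explicitly when two of the three parameters vanish. We find all solutions, as well as the exact set of attainable spectra, and give some results for general $N$. The second question is whether all mixed classical strategies can be represented by pure quantum ones. This is so for $N=2$ \cite{EWL}, \cite{SOI}, while for $N=3$ a negative answer was reached in \cite{B1} by examining diagonal strategies. We settle the question for all $N$ and arbitrary gates, provided the initial state has full rank. Apart from $N=2$ exactly one value is possible, namely $N=4$.

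One ingredient of our construction is known in matrix theory. The algebras of matrices with constant diagonal were characterized by Pereira \cite{Per} and by MacDonald et al. \cite{MMOR}; see also \cite{CKP}. We include a short proof because we want explicit formulae.

Sec. II contains the definitions and a simple observation used throughout. In Sec. III we derive the general gate operator and state its properties. Sec. IV gives a summary and lists what remains open. The longer proofs are collected in three Appendices.

\section{General considerations}
Each player has a Hilbert space $H$ with orthonormal basis $\ket{1},\dots,\ket{N}$, $N\geq2$. The gate $J$ is a unitary operator on $H\otimes H$ and the initial state is
\eq{\ket{\Psi}=J\ket{1,1}=\sum_{j,k}F_{jk}\ket{j,k}.}
The moves $U_A,U_B\in SU(N)$ change $F$ into $U_AFU_B^T$. The outcome $(j,k)$ then has probability
\eq{P_{jk}(U_A,U_B)=|\bra{j,k}J^+(U_A\otimes U_B)\ket{\Psi}|^2.}
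Overall phases play no role, so any unitary matrix represents a strategy.

By the \emph{rank} of a gate we mean the rank of $F$, and by its \emph{spectrum} the list of eigenvalues of the reduced density matrix $FF^+$. If the rank is $N$ and the eigenvalues have multiplicities $n_1,n_2,\dots$, the stability subgroup of $\ket{\Psi}$ in $SU(N)\times SU(N)$ is $S(U(n_1)\times U(n_2)\times\cdots)$ \cite{B3}.

We call $J$ \emph{admissible} if it is symmetric under the exchange of the players and there are unitary matrices $U_1,\dots,U_N$, the classical strategies, such that
\eq{U_k\ket{1}=e^{i\varphi_k}\ket{k},\qquad [J,U_j\otimes U_k]=0,\qquad j,k=1,\dots,N.\label{adm}}
These are the basic conditions of \cite{B1}--\cite{B3}. Replacing $U_k$ by $U_kU_1^+$ preserves them, so in (\ref{adm}) we always take $U_1=I$. If, in addition, the $U_k$ can be chosen to commute with each other, we call $J$ a \emph{Cartan gate}.

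Two games are \emph{equivalent} if there are homeomorphisms $f,g$ of $SU(N)$ such that
\eq{P'_{jk}(f(U_A),g(U_B))=P_{jk}(U_A,U_B).\label{equiv}}
For example, a local factor, $J'=(R\otimes S)J$, gives an equivalent game, with $f(U)=RUR^+$ and $g(U)=SUS^+$.

Following Bleiler \cite{Ble}, we call a game \emph{complete} if one can assign strategies $U(p)$, $U'(q)$ to all probability vectors $p,q$ in such a way that
\eq{P_{jk}(U(p),U'(q))=p_jq_k.\label{compl}}
Here we require neither continuity in $p,q$, nor symmetry, nor any commutation relation.

Let now $J$ be any unitary operator and suppose that some strategies obey
\eq{P_{jk}(U_j,U'_k)=1,\qquad j,k=1,\dots,N.\label{cert}}
Such strategies exist both for admissible gates and for complete games. Eq. (\ref{cert}) says that $(U_j\otimes U'_k)\ket{\Psi}$ equals $J\ket{j,k}$ up to a phase. These vectors therefore form an orthonormal basis,
\eq{\bra{\Psi}U_j^+U_{j'}\otimes U_k'^+U'_{k'}\ket{\Psi}=\delta_{jj'}\delta_{kk'},\label{onb}}
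which is the distinguishability condition of \cite{SOI}. Expanding in this basis we see that $\sum_jP_{j1}(U,U'_1)=1$ if and only if $UF=\sum_jc_jU_jF$ for some numbers $c_j$, and then $P_{j1}=|c_j|^2$. For invertible $F$ this gives
\eq{\sum_jP_{j1}(U,U'_1)=1\quad\Longleftrightarrow\quad U=\sum_jc_jU_j.\label{span}}
In the same case the matrices
\eq{U_jU_1^+=(U_jFU_1'^T)(U_1FU_1'^T)^{-1}\label{fixed}}
are fixed by $J$ up to phases, whichever solution of (\ref{cert}) is used.

\section{The gate operator}
Let $J$ be admissible. Denote by $\cB$ the algebra generated by $I$, the matrices $(I\otimes\bra{k})J(I\otimes\ket{l})$ and their adjoints, and by $\cB'$ its commutant. By symmetry $J\in\cB\otimes\cB$. Since $U_k\otimes I$ commutes with $J$ and $J^+$, we have $U_k\in\cB'$. Hence $\bra{k}B\ket{k}=\bra{1}B\ket{1}$ for $B\in\cB$, i.e.
\eq{\bra{k}B\ket{k}=\frac1N\Tr B,\qquad B\in\cB,\quad k=1,\dots,N.\label{const}}

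Conversely, let $\cB$ be any unital $*$-algebra of matrices obeying (\ref{const}). The map $B\ket{1}\mapsto B\ket{k}$ is a well defined isometry which intertwines the action of $\cB$. The orthogonal complements of $\cB\ket{1}$ and $\cB\ket{k}$ then also carry equivalent representations, so the map extends to a unitary $U_k\in\cB'$. Thus every symmetric unitary element of $\cB\otimes\cB$ is admissible.

It remains to solve (\ref{const}); cf. \cite{Per}, \cite{MMOR}. Let $M_m$ be the algebra of all $m\times m$ matrices. Any unital $*$-algebra on $H$ has the form
\eq{\cB=V\Big(\bigoplus_{a=1}^{\ell}I_{d_a}\otimes M_{m_a}\Big)V^+,\qquad \sum_ad_am_a=N,\label{alg}}
with $V$ unitary. Write the $a$-th component of the vector $V^+\ket{k}$ as a $d_a\times m_a$ matrix $T_{ka}$. Eq. (\ref{const}) becomes
\eq{T_{ka}^+T_{ka}=\frac{d_a}{N}I_{m_a}\qquad\text{for all }k,a,\label{T}}
which forces $m_a\leq d_a$. There is no other restriction on these integers. Indeed, put $\varepsilon=e^{2\pi i/N}$, $o_a=\sum_{b<a}d_bm_b$ and
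\eq{(T_{ka})_{xy}=\frac{1}{\sqrt N}\,\varepsilon^{(k-1)(o_a+x+d_ay)}\,e^{2\pi ixy/d_a},\qquad 0\leq x<d_a,\quad 0\leq y<m_a.\label{expl}}
The number $o_a+x+d_ay$ takes each value $0,\dots,N-1$ once. So $V^+$ is the Fourier matrix with rephased rows and is unitary. For $m_a\leq d_a$ the sum over $x$ gives (\ref{T}).

Put $r=\sum_am_a^2$ and let $\Lambda_0=I,\Lambda_1,\dots,\Lambda_{r-1}$ be a hermitian basis of $V^+\cB V$ with $\Tr\Lambda_\mu\Lambda_\nu=N\delta_{\mu\nu}$. The principal logarithm of $J$ is a polynomial in $J$, so it is symmetric and lies in $\cB\otimes\cB$. We have proved the following.

\begin{description}
\item[(I)] \emph{A gate is admissible if and only if
\eq{J=(V\otimes V)\widetilde J(V^+\otimes V^+),\qquad \widetilde J=\exp\Big(i\sum_{\mu,\nu=0}^{r-1}t_{\mu\nu}\Lambda_\mu\otimes\Lambda_\nu\Big),\label{gate}}
for some integers $1\leq m_a\leq d_a$ with $\sum_ad_am_a=N$, some unitary $V$ obeying (\ref{T}) and some real symmetric matrix $t$. Such a $V$ exists for every choice of the integers.}
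\end{description}

The entanglement is easily read off. Expand $\widetilde J=\sum K_{\mu\nu}\Lambda_\mu\otimes\Lambda_\nu$. By (\ref{const}) the vectors $V\Lambda_\mu V^+\ket{1}$ are orthonormal, so $FF^+$ and $KK^+$ have the same nonzero eigenvalues. In particular, the spectrum does not depend on $V$ and the rank is at most $r$. For $t=\eta\diag(0,1,\dots,1)$ we get
\eq{K=\diag(1,i\eta,\dots,i\eta)+O(\eta^2),\label{small}}
which is invertible for small $\eta\neq0$. The rank is then $r$ and the partial matrix elements of $J$ span the whole algebra (\ref{alg}). Thus every algebra allowed by (I) is the algebra of some gate.

Let us locate the Cartan gates in this list. Commuting $U_k$ generate a commutative $*$-algebra with cyclic vector $\ket{1}$. Such an algebra equals its own commutant; it therefore contains $\cB$ and obeys (\ref{const}). Hence the Cartan gates are exactly those which can be written in the form (\ref{gate}) with all $m_a=d_a=1$. The $\Lambda_\mu$ are then diagonal and (\ref{T}) reads $|V_{jk}|^2=1/N$. The gates of \cite{B1}--\cite{BK} correspond to the Fourier matrix $V$. For $N\leq3$ this is the only solution, up to phases and the order of columns.

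A block with $m_a\geq2$ needs $d_am_a\geq4$ dimensions. So for $N\leq3$ the only algebras not yet covered are the scalars and, for $N=3$, the algebra generated by the projector on a vector $v$ with $|v_k|^2=1/3$. The latter is diagonal in the orthonormal basis $(\varepsilon^{nk}v_k)_k$, $n=0,1,2$, and again yields Cartan gates.

For larger $N$ consider the gates of rank $N$. For them $r=N$, so $d_a=m_a$ for all $a$. We assign to such a gate the numbers $m_a$ of its algebra $\cB$.

\begin{description}
\item[(II)] \emph{For $N\leq3$ every admissible gate is a Cartan gate. For any $N$ the admissible gates of rank $N$ split into nonempty classes labelled by the unordered decompositions
\eq{N=m_1^2+\dots+m_\ell^2.}
No game of a given class is equivalent to an admissible game outside that class. In particular, for every $N\geq4$ the games of the class $2^2+1+\dots+1$ are not equivalent to any game with a Cartan gate.}
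\end{description}

Only the inequivalence is left to prove. Let $J$ have rank $N$. The algebra $\cB'$ has dimension $\sum_ad_a^2=N$, so it is spanned by the linearly independent matrices $U_k$. Let $J'$ be an admissible gate related to $J$ by (\ref{equiv}). The preimages $W_j$, $W'_k$ of its classical strategies under $f$, $g$ solve (\ref{cert}) for $J$. By (\ref{span}) and (\ref{fixed}),
\eq{\Big\{U\in SU(N):\ \sum_jP_{j1}(U,W'_1)=1\Big\}=Z_JW_1,\qquad Z_J\equiv SU(N)\cap\cB'.\label{Z}}
Only finitely many $U\in SU(N)$ obey $P_{11}(U,W'_1)=1$, namely the multiples of $W_1$. Hence only finitely many obey $UF'\propto F'$, and this forces $F'$ to be invertible. Eq. (\ref{span}) now applies to $J'$ and shows that $f$ maps the set (\ref{Z}) onto $Z_{J'}$.

Each component of $Z_J$ has universal cover $\mathbb R^{\ell-1}\times\prod_aSU(m_a)$. For $n\geq2$ the group $\pi_{2n-1}(SU(m))$ has rank one if $m\geq n$ and is finite otherwise. So the topology of $Z_J$ determines the number of $m_a\geq n$ for every $n\geq2$. Together with $N$ this determines the class, and (II) follows.

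The new gates can be maximally entangling whenever $N=nm^2$ with $m\geq2$. Take $n$ blocks with $d_a=m_a=m$, so that $V^+$ maps $H$ onto $\mathbb C^n\otimes\mathbb C^m\otimes\mathbb C^m$. Let $\widetilde J$ multiply the vector $\ket{a}\otimes\ket{a'}$ of the first factors by $e^{2\pi iaa'/n}$ and exchange the last factors of the two players. In a product basis of the algebra $K$ is the tensor product of $(e^{2\pi iaa'/n}/n)$ and $I_{m^2}/m$, so $KK^+=I/N$.

The simplest example has $N=4$. Each player holds two qubits and the $\ket{k}$ are the four Bell vectors. The classical strategies are $I$ and the Pauli matrices acting on the first qubit, as in dense coding \cite{BW}. The gate is
\eq{J=\exp i(t_1\,\sigma_1\otimes\sigma_1+t_2\,\sigma_2\otimes\sigma_2+t_3\,\sigma_3\otimes\sigma_3),\label{four}}
acting on the second qubits of Alice and Bob. For $t_1=t_2=t_3=\pi/4$ it exchanges these qubits, up to a phase, and the entanglement is maximal.

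We pass to the question which spectra occur. For a Cartan gate arrange the diagonal elements of $\widetilde J$ into an $N\times N$ matrix $A$. It is an arbitrary symmetric matrix with entries of modulus one, and the spectrum of the gate is that of $AA^+/N^2$ \cite{BK}, \cite{LPZ}. The next statement is proved in Appendix A.

\begin{description}
\item[(III)] \emph{If $N$ is divisible neither by $4$ nor by the cube of a prime, every spectrum close enough to $(\frac1N,\dots,\frac1N)$ is produced by a Cartan gate. For such $N$ every group $S(U(n_1)\times U(n_2)\times\cdots)$ with $\sum_in_i=N$ is a stability subgroup. On the other hand, the spectrum $(\frac12,\frac12,0,\dots,0)$ is produced by an admissible gate if and only if $N$ is even.}
\end{description}

For $N=3$ we can give the full answer. By (II) it suffices to consider Cartan gates. A local factor changes $A$ into $DAD$, with $D$ diagonal and unitary, and brings it to the form
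\eq{A=\begin{pmatrix}z_1&1&1\\1&z_2&1\\1&1&z_3\end{pmatrix},\qquad |z_i|=1.\label{A}}
In terms of the original entries $z_1=A_{11}A_{23}/(A_{12}A_{13})$, and similarly for $z_2,z_3$. In terms of the parameters $\tau,\rho,\sigma$ of \cite{B1},
\eq{z_1=e^{i(2\tau+5\rho+2\sigma)},\qquad z_2=e^{i(2\tau-\rho-\sigma)},\qquad z_3=e^{i(2\sigma-\rho-\tau)}.}
Write a spectrum as $\frac19(\lambda_1,\lambda_2,\lambda_3)$, with $\lambda_1\geq\lambda_2\geq\lambda_3\geq0$ and $\sum_i\lambda_i=9$. It is determined by
\eq{E_2=\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3\in[0,27],\qquad E_3=\lambda_1\lambda_2\lambda_3.}
In Appendix B we prove the following.

\begin{description}
\item[(IV)] \emph{For $N=3$ every spectrum with $E_2\leq16$ or $E_2\geq24$ is produced by an admissible gate. A spectrum with $16<E_2<24$ is produced if and only if
\eq{E_3\geq\begin{cases}\frac14(E_2-16)^2,&16<E_2\leq20,\\ 2E_2-36,&20\leq E_2\leq12\sqrt3,\\ (2+\zeta)^3(2-\zeta),&12\sqrt3\leq E_2<24,\end{cases}\label{region}}
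where $\zeta\in[1-\sqrt3,0]$ solves $24+4\zeta-\zeta^4=E_2$. The spectrum is degenerate if and only if, up to a permutation,
\eq{(z_1,z_2,z_3)=(z,z,z),\quad(z^{-2},z,z)\quad\text{or}\quad(z,-1,-1),\qquad |z|=1.\label{deg}}
The repeated eigenvalue is then $|z_2-1|^2/9$; it ranges over $[0,\frac49]$.}
\end{description}

In (\ref{deg}) the value $z_2=1$ gives a product state and $z_2=e^{\pm2\pi i/3}$ gives maximal entanglement. The remaining gates (\ref{deg}) are exactly those with stability subgroup $S(U(2)\times U(1))$. When two of the parameters $\tau,\rho,\sigma$ vanish one recovers the seven solutions listed in \cite{B1}.

Finally, we consider mixed classical strategies. The proof of the last statement is given in Appendix C.

\begin{description}
\item[(V)] \emph{Let $J$ be any unitary gate of rank $N$, admissible or not. If the game is complete, then $N=2$ or $N=4$. An admissible gate of rank $N=4$ gives a complete game if and only if it belongs to the class $4=2^2$. For $N=3$ an admissible gate gives a complete game if and only if $\det F=0$.}
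\end{description}

\section{Conclusions}
We have determined the gates of the $N$-strategies ELW game which commute with the classical strategies. The Cartan subalgebra of \cite{B1}--\cite{BK} has to be replaced by an arbitrary algebra $\bigoplus_aI_{d_a}\otimes M_{m_a}$ with $m_a\leq d_a$. For $N=3$ nothing new appears, so the commutativity assumed in \cite{B1} costs no generality. For every $N\geq4$ one obtains new games.

The maximally entangled game of Eisert et al. contains all mixed classical strategies among the pure quantum ones. We have found one more value of $N$ for which this is possible. It is realized by the gate (\ref{four}) with $t_1=t_2=t_3=\pi/4$, whose nontrivial classical strategies anticommute. No Cartan gate of full rank has this property for $N>2$. For three players the corresponding list is $N=2,4,8$ (see the end of Appendix C).

Some questions remain open. We have not enumerated the matrices $V$ obeying (\ref{T}). Already for Cartan gates this is the classification problem for complex Hadamard matrices; however, $V$ affects neither the entanglement nor the stability subgroup, up to isomorphism. For $N\geq4$ statement (III) describes the set of spectra only in part. We also do not know the largest rank of a complete game for $N\geq5$.

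\begin{appendices}
\section{}
We prove (III). For the first part we perturb a quadratic phase function on an abelian group; functions of modulus one and their Fourier transforms were used to compute Schmidt coefficients of gates in \cite{Tys}.

Under our assumption on $N$ there is a group $G$ of order $N$ with one factor for each prime $p$ dividing $N$, the factor being $\mathbb Z_2$, $\mathbb Z_p$ or $\mathbb Z_p^2$ ($p$ odd). On these factors take, respectively, the functions
\eq{i^j\quad(j=0,1),\qquad e^{2\pi ij^2/p},\qquad e^{2\pi i(j_1^2-\nu j_2^2)/p},}
where $\nu$ is a quadratic nonresidue modulo $p$. Their product $h_0$ obeys
\eq{h_0(j+l)=h_0(j)h_0(l)\chi(j,l),}
where $\chi(\cdot,l)$ runs once over all characters of $G$. Moreover, $\chi(l,l)\neq1$ for $l\neq0$. Indeed, each nonzero component of $l$ contributes a nontrivial $p$-th root of unity, and the primes are distinct.

Put $A_{jk}=h(j+k)$, where $h(j)=h_0(j)e^{i\theta_j}$ with real $\theta_j$ and $\sum_j\theta_j=0$. Then
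\eq{(AA^+)_{jk}=C(j-k),\qquad C(l)=\sum_jh(j+l)\overline{h(j)}.}
The eigenvalues of $AA^+$ are the values of the Fourier transform of $C$. They are real and their sum is $N^2$. At $\theta=0$ we have $C(l)=N\delta_{l0}$, so all of them equal $N$. To first order in $\theta$,
\eq{\delta C(l)=ih_0(l)\big(\overline{\chi(l,l)}-1\big)\sum_j\chi(j,l)\theta_j.}
This vanishes for all $l\neq0$ only if $\theta=0$. So the map from $\theta$ to the list of eigenvalues, which acts between spaces of dimension $N-1$, has invertible differential. By the inverse function theorem its image contains a neighbourhood of $(N,\dots,N)$. Every pattern of multiplicities occurs in such a neighbourhood.

Consider now the spectrum $(\frac12,\frac12,0,\dots,0)$. For even $N$ it is produced by $A_{jk}=(-1)^{jk}$. Conversely, let an admissible gate give
\eq{\ket{\Psi}=\tfrac1{\sqrt2}(u_1\otimes u_1'+u_2\otimes u_2')}
with orthonormal pairs $u_1,u_2$ and $u'_1,u'_2$. Define the $N\times2$ isometries $R_j=(U_ju_1,U_ju_2)$ and $R'_k=(U_ku'_1,U_ku'_2)$. Eq. (\ref{onb}) reads
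\eq{\Tr\big(R_j^+R_{j'}\,(R_k'^+R'_{k'})^T\big)=2\delta_{jj'}\delta_{kk'}.}
Thus the matrices $R_j^+R_{j'}$, $j\neq j'$, and $(R_k'^+R'_{k'})^T$, $k\neq k'$, span two mutually orthogonal spaces of traceless $2\times2$ matrices, each closed under taking adjoints. One of them, say the first, has dimension at most one. It is therefore diagonal in some orthonormal basis $w_1,w_2$ of $\mathbb C^2$. Consequently the span $L$ of the vectors $R_jw_1$ is orthogonal to all $R_jw_2$.

The partial trace of the completeness relation for the basis $(U_j\otimes U_k)\ket{\Psi}$ gives $\sum_jR_jR_j^+=2I$. Taking the trace over $L$ we obtain $N=2\dim L$.

\section{}
We prove (IV). For the matrix (\ref{A}) write $z_1z_2z_3=e^{-3i\alpha}$ and put
\eq{x=x(\alpha)=2e^{i\alpha}+e^{-2i\alpha},\qquad y=e^{i\alpha}(z_1+z_2+z_3),\qquad s=\re(x\overline y).}
We have $E_3=|\det A|^2$, while $E_2$ is the sum of the squared moduli of the $2\times2$ minors. Up to sign these minors are $z_iz_j-1$, $i<j$, and, twice each, $z_i-1$. Hence
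\eq{E_2=18-2s,\qquad E_3=|x-y|^2=|x|^2+|y|^2-2s.\label{E}}
Here $\alpha$ is arbitrary, $|x|^2=5+4\cos3\alpha\in[1,9]$, and $y$ is the trace of an arbitrary element of $SU(3)$. Such traces are known \cite{Kai} to fill the closed region $\cD$ bounded by the deltoid $x(\alpha)$,
\eq{\cD=\{y:\ |y|^4+18|y|^2-27\leq8\re y^3\}.\label{delt}}
It is a topological disc, and its boundary corresponds to matrices with a repeated eigenvalue. By (\ref{delt}), $\cD$ contains the unit disc. Since $x$ saturates the inequality in (\ref{delt}),
\eq{-x\in\cD\quad\Longleftrightarrow\quad|x|^2\leq6\sqrt3-9.\label{minus}}

\emph{Extrema of $E_3$ at fixed $s$.} They exist by compactness. At a maximum $y\in\partial\cD$, because $|y|^2$ has no local maximum on the line $\re(x\overline y)=s$.

The same holds at a minimum if $s<9-6\sqrt3$, i.e. if $E_2>12\sqrt3$. Suppose that $y$ is an interior point. Minimizing along the line gives $y=sx/|x|^2$ and
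\eq{E_3=|x|^2+\frac{s^2}{|x|^2}-2s.\label{line}}
We may now vary $\alpha$, keeping $y=sx/|x|^2$ inside $\cD$. Since $1<|s|\leq\frac92$, the only local minimum of (\ref{line}) on $1\leq|x|^2\leq9$ is at $|x|^2=|s|$. Then $y=-x$, which contradicts (\ref{minus}).

If $y\in\partial\cD$ we may take $z_2=z_3=z$. The matrix $A$ is then unitarily equivalent to
\eq{\begin{pmatrix}z_1&\sqrt2\\ \sqrt2&1+z\end{pmatrix}\oplus(z-1).\label{block}}
Put $\lambda=|z-1|^2=4-|1+z|^2$ and $\delta=|z_1(1+z)-2|$. These variables fill the region $0\leq\lambda\leq4-(\delta-2)^2$, and
\eq{E_2=\lambda(9-\lambda)+\delta^2,\qquad E_3=\lambda\delta^2=\lambda^3-9\lambda^2+E_2\lambda.\label{ld}}

\emph{Necessity of (\ref{region}).} The right hand side of (\ref{line}) is always a lower bound for $E_3$. For $|s|\leq1$ it is at least $(1-s)^2$, which is the first line of (\ref{region}). The second line is the inequality $|x+y|^2\geq0$, valid for all $s$.

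Let $12\sqrt3<E_2<24$ and consider a minimum of $E_3$. It has the form (\ref{ld}), with $\lambda,\delta>0$ because $E_3\geq2E_2-36>0$. If $\lambda<4-(\delta-2)^2$, we can vary $\lambda$ freely at fixed $E_2$. A minimum then requires $E_2=18\lambda-3\lambda^2$ with $3\leq\lambda\leq4$, which gives $E_2\geq24$, a contradiction. So $\delta=2+\zeta$ and $\lambda=4-\zeta^2$ with $|\zeta|\leq2$, and
\eq{E_2=24+4\zeta-\zeta^4,\qquad E_3=(2+\zeta)^3(2-\zeta).\label{arc}}
Here $E_2$ increases for $\zeta<1$, so either $1-\sqrt3<\zeta<0$ or $\zeta>1$. The identity
\eq{E_3=3E_2-54+2(\zeta-1)^3(\zeta+1)}
shows that the first root gives the smaller $E_3$. This is the third line of (\ref{region}).

\emph{Sufficiency.} At fixed $E_2$ the eigenvalues are real only if $E_3$ lies between the two critical values of $\lambda^3-9\lambda^2+E_2\lambda$. These correspond to the eigenvalues $(t,t,9-2t)$, with $t\leq3$ for the upper value and $t\geq3$ for the lower one.

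Define $\alpha_0\in(\frac\pi3,\frac\pi2)$ by $2\cos\alpha_0=\sqrt3-1$. Then $x(\alpha_0)$ is purely imaginary and $|x(\alpha_0)|^2=6\sqrt3-9$. The following six arcs form a closed path in $[0,\pi]\times\cD$; their images are computed from (\ref{E}).
\begin{center}
\begin{tabular}{|c|c|l|}\hline
$\alpha$&$y$&image\\ \hline
$0\to\pi$&$3$&$(t,t,9-2t)$, $\ t=2-2\cos\alpha$\\
$\pi\to\pi/2$&$x(\alpha+\pi)$&the point $E_2=24$, $E_3=16$\\
$\pi/2\to\alpha_0$&$x(-\alpha)$&the curve (\ref{arc}), $\ \zeta=-2\cos\alpha$\\
$\alpha_0\to\pi/3$&$-x(\alpha)$&$E_3=2E_2-36$, $\ E_2:12\sqrt3\to20$\\
$\pi/3$&$sx$, $\ s:-1\to1$&$E_3=\frac14(E_2-16)^2$, $\ E_2:20\to16$\\
$\pi/3\to0$&$x(\alpha)$&$E_3=0$, $\ E_2:16\to0$\\ \hline
\end{tabular}
\end{center}
The image runs from $E_2=0$ to $E_2=27$ along the upper boundary of the region described in (IV) and returns along the lower one. Both boundaries are graphs of continuous functions of $E_2$, so the image winds once around every point strictly between them. The path is contractible in $[0,\pi]\times\cD$. Therefore every such point is attained.

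\emph{Degenerate spectra.} The matrix (\ref{A}) differs from a matrix of rank one by $\diag(z_i-1)$, whose norm is at most $2$. So $\lambda_2\leq4$, and a repeated eigenvalue $t$ of $AA^+$ obeys $t\leq4$. For $t\leq3$ the value of $E_3$ is maximal at the given $s$. For $3\leq t\leq4$ it is minimal and $E_2\geq24$. In both cases $y\in\partial\cD$, so $A$ has the form (\ref{block}).

We claim that $t=\lambda$. Otherwise the $2\times2$ block would be proportional to a unitary matrix. Its first row would give $t=3$, and then $\lambda=9-2t=t$ after all. The spectrum is thus degenerate if and only if $\delta^2=\lambda(9-2\lambda)$. This holds for $z_1=z$, and
\eq{\delta^2=4+|1+z|^2-4\re\big(z_1(1+z)\big).}
So the condition reads $\re(z_1(1+z))=\re(z(1+z))$. Its solutions are $z=-1$, $z_1=z$ and $z_1=z^{-2}$, which is (\ref{deg}).

\section{}
We prove (V). The idea is to reduce the problem to anticommuting matrices, as in Hurwitz's theorem on sums of squares. (The dimensions $2,4,8$ also appear in a related problem on entangled bases \cite{PRT}.) We use two standard facts \cite{LM}. First, $n$ anticommuting hermitian unitary matrices exist only in dimensions divisible by $2^{\lfloor n/2\rfloor}$. Second, seven such $8\times8$ matrices are unique up to unitary equivalence and a common sign, and can be taken antisymmetric.

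Let the game be complete and $F$ invertible. The strategies $U_j$, $U'_k$ assigned to the pure classical ones obey (\ref{cert}). Put $G_j=U_1^+U_j$ and $\varrho=FF^+$. By (\ref{onb}),
\eq{\Tr(\varrho\,G_j^+G_k)=\delta_{jk}.\label{orth}}
By (\ref{compl}) and (\ref{span}), for every $p$ there are numbers $c_j$ such that $|c_j|^2=p_j$ and $\sum_jc_jG_j$ is unitary.

Take $p$ uniform on two indices $j,k$. Unitarity gives
\eq{\overline c_jc_k\,G_j^+G_k+c_j\overline c_k\,G_k^+G_j=0,}
so $G_j^+G_k$ is hermitian up to a phase. Since $G_1=I$, we may rephase the $G_k$ to make them hermitian. Then $G_jG_kG_j=e^{i\theta}G_k$ for some $\theta$, and squaring gives $G_jG_k=\pm G_kG_j$.

Suppose that $G_j$ and $G_k$ commute for some $2\leq j<k$. By (\ref{orth}) each of the four projectors $\frac14(I\pm G_j)(I\pm G_k)$ has expectation value $\frac14$ in $\varrho$, so none of them vanishes. Take $p$ uniform on $1,j,k$. Unitarity now requires $|c_1\pm c_j\pm c_k|=1$ for all four choices of signs, whence
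\eq{\re(\overline c_1c_j)=\re(\overline c_1c_k)=\re(\overline c_jc_k)=0.}
A plane does not contain three nonzero mutually orthogonal vectors. Therefore $G_2,\dots,G_N$ anticommute, $2^{\lfloor(N-1)/2\rfloor}$ divides $N$, and
\eq{N\in\{2,4,8\}.\label{248}}

To exclude $N=8$ we use both players. In a suitable basis $G_2,\dots,G_8$ are antisymmetric, and so are all 28 matrices $G_jG_k$, $1\leq j<k\leq8$. These are mutually orthogonal. Indeed, a product of one to four distinct generators anticommutes with some generator and is thus traceless. So they span all antisymmetric matrices. The same holds for Bob in a suitable basis of his space. In these bases $F$ is still invertible, and (\ref{onb}) gives $\Tr(F^+XFY^T)=0$ for all antisymmetric $X,Y$. In other words, $F^+XF$ is symmetric for every antisymmetric $X$. If $f_j^T$ denote the rows of $F$, all the matrices
\eq{\overline f_jf_k^T-\overline f_kf_j^T,\qquad j\neq k,\label{sym}}
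are symmetric. Comparing their row and column spaces we get $\overline f_j\in\operatorname{span}(f_j,f_k)$ for every $k\neq j$. Hence $\overline f_j=\gamma_jf_j$ with $\gamma_j\neq0$. The symmetry of (\ref{sym}) now gives $\gamma_j=-\gamma_k$ for all $j\neq k$, which is impossible for three indices. This proves the first sentence of (V).

Let $J$ be admissible of rank $N=4$. If the game is complete, three of its classical strategies anticommute, by the above argument and (\ref{fixed}). So $\cB'$ is not commutative and the class is $2^2$. Conversely, in this class $U_k=V(u_k\otimes I)V^+$, and we may rephase so that $u_k\in SU(2)$. By (\ref{T}) the orthonormality of the vectors $U_k\ket{1}$ reads $\frac12\Tr u_j^+u_k=\delta_{jk}$. Thus the $u_k$ form an orthonormal basis of quaternions, and
\eq{U(p)=\sum_k\sqrt{p_k}\,U_k}
is unitary. Since $U(p)\otimes U(q)$ commutes with $J$, eq. (\ref{compl}) holds.

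Let $N=3$. We already know that completeness requires $\det F=0$. By (\ref{E}) this means $x=y$. Elements of $SU(3)$ with equal traces have equal eigenvalues, so two of the $z_i$ equal $1$. Up to a local factor the gate is then
\eq{J=I+(z-1)\,\Pi\otimes\Pi,\qquad \Pi=\ket{v}\bra{v},\qquad|v_k|^2=\frac1N.\label{two}}
Given $p$, consider the vectors with components $\psi_k=\sqrt{p_k}\,e^{i\theta_k}$. The average of $|\langle v|\psi\rangle|^2$ over the phases is $1/N$, so by continuity this value is attained. For such $\psi$ there is a unitary $U(p)$ which commutes with $\Pi$ and maps $\ket{1}$ to $\psi$. Hence the game is complete, and (V) is proved. The last argument works for every $N$. Complete games of rank two thus always exist, and the rank assumption in (V) cannot be omitted.

We add a remark on three players, with the obvious extension of (\ref{compl}). If the one-player reduced density matrices are invertible, the derivation of (\ref{248}) is unchanged. Now all three values occur, provided admissibility is not required. Let $L_1=I,L_2,\dots,L_N$ be the real matrices of left multiplication by the basic complex, quaternionic or octonionic units. Then $L_j^TL_k$ is antisymmetric for $j\neq k$. Put
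\eq{\ket{\Psi}=\frac1{\sqrt N}\sum_n\ket{n,n,n},\qquad J\ket{j,k,l}=(L_j\otimes L_k\otimes L_l)\ket{\Psi}.}
The expectation value of $X\otimes Y\otimes Z$ in $\ket{\Psi}$ is $\frac1N\sum_{n,n'}X_{nn'}Y_{nn'}Z_{nn'}$. It vanishes if each factor is either $I$ or antisymmetric and not all of them are $I$. So $J$ is unitary, and the orthogonal matrices $\sum_k\sqrt{p_k}\,L_k$ represent all mixed classical strategies.
\end{appendices}

\begin{thebibliography}{99}
\bibitem{EWL} J. Eisert, M. Wilkens, M. Lewenstein, \emph{Phys. Rev. Lett.} \textbf{83} (1999), 3077
\bibitem{B1} K. Bolonek-Laso\'n, ``Entanglers in 3-strategies ELW games'', arXiv:1403.7731
\bibitem{B2} K. Bolonek-Laso\'n, ``Gate operators for N-strategies quantum game'', arXiv:1404.4454
\bibitem{B3} K. Bolonek-Laso\'n, ``General quantum two-players games, their gate operators and Nash equilibria'', arXiv:1503.08851
\bibitem{BK} K. Bolonek-Laso\'n, P. Kosi\'nski, ``Note on maximally entangled Eisert-Lewenstein-Wilkens quantum games'', arXiv:1410.7706
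\bibitem{SOI} J. Shimamura, S. K. \"Ozdemir, N. Imoto, ``Playing games in quantum mechanical settings: A necessary and sufficient condition'', quant-ph/0508105
\bibitem{Per} R. Pereira, \emph{Trace vectors in matrix analysis}, PhD thesis, University of Toronto (2003)
\bibitem{MMOR} G. MacDonald, M. Mastnak, M. Omladi\v c, H. Radjavi, ``A note on the structure of matrix $*$-subalgebras with scalar diagonals'', \emph{Operators and Matrices} \textbf{15} (2021), doi:10.7153/oam-2021-15-03
\bibitem{CKP} J. Crann, D. W. Kribs, R. Pereira, ``Orthogonal unitary bases and a subfactor conjecture'', arXiv:2211.11732
\bibitem{Ble} S. A. Bleiler, ``A formalism for quantum games and an application'', arXiv:0808.1389
\bibitem{BW} C. H. Bennett, S. J. Wiesner, \emph{Phys. Rev. Lett.} \textbf{69} (1992), 2881
\bibitem{LPZ} A. Lakshminarayan, Z. Pucha{\l}a, K. \.Zyczkowski, ``Diagonal unitary entangling gates and contradiagonal quantum states'', arXiv:1407.1169
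\bibitem{Tys} J. E. Tyson, ``Operator-Schmidt decompositions and the Fourier transform, with applications to the operator-Schmidt numbers of unitaries'', quant-ph/0306144
\bibitem{Kai} N. Kaiser, \emph{J. Phys.} \textbf{A39} (2006), 15287
\bibitem{PRT} F. Pimpel, M. J. Renner, A. Tavakoli, \emph{Phys. Rev.} \textbf{A108} (2023), 022220
\bibitem{LM} H. B. Lawson, M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press (1989), Chapter I
\end{thebibliography}
\end{document}
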